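# Interpolation for the enriched modal μ-calculi: a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modal μ-calculus has three standard enrichments: converse modalities, graded modalities and nominals. We determine which of the eight resulting logics have the Craig interpolation property, and for which of them one can decide whether a given implication has an interpolant. The two questions have the same answer. The plain, the two-way and the graded μ-calculus have interpolation. In the other five logics interpolation and projective Beth definability fail, the existence of interpolants and of explicit definitions is undecidable, and the size of interpolants has no computable bound. Four of these five logics have a satisfiability problem in ExpTime.

## I. Introduction

*a) The enriched μ-calculi.* Kozen's modal μ-calculus [1] has been extended with converse modalities [2], graded modalities [3] and nominals [4]. These features correspond to the inverse roles, number restrictions and individuals of description logic. We denote them by $C$, $G$ and $N$, and write $\mathcal L^X$ for the μ-calculus with the features in $X\subseteq\{C,G,N\}$. Satisfiability is completely understood for this family: it is ExpTime-complete if at least one feature is absent [5], and undecidable for $\mathcal L^{CGN}$ [6].

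*b) Craig interpolation and Beth definability.* An interpolant for $\varphi$ and $\psi$ is a formula $\theta$ in their common vocabulary with $\varphi\vDash\theta$ and $\theta\vDash\psi$. D'Agostino & Hollenberg [7] showed that every valid implication of the plain μ-calculus has one. Kloibhofer & Venema [8] recently proved the same for the two-way μ-calculus $\mathcal L^C$, and derived Beth's theorem for it.

For a logic without interpolation, the natural substitute is an algorithm that decides whether a *given* implication has an interpolant [14]. In the absence of fixpoints the situation is favourable. Graded modal logic with converse has interpolation (see [12], [13]). Nominals destroy it [11], but the existence of interpolants stays decidable, with or without converse [13].

**Our goal** is to settle both questions for the whole family. It turns out that neither favourable result survives the addition of fixpoints.

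**Theorem 1.** *Let $X\subseteq\{C,G,N\}$.*

1. *If $X$ is $\varnothing$, $\{C\}$ or $\{G\}$, then $\mathcal L^X$ has the Craig interpolation property and the projective Beth property.*
2. *Otherwise $\mathcal L^X$ has neither property. Moreover, it is undecidable whether a valid implication has an interpolant, and whether an implicitly defined proposition has an explicit definition.*

Part 1 follows from earlier work, and our contribution is part 2. In particular, the theorem of [8] is maximal in this family. Although converse and counting each preserve interpolation, their combination does not. The proof consists of two independent reductions from the halting problem, one for $\mathcal L^N$ and one for $\mathcal L^{CG}$.

*c) Nominals.* A formula $\gamma(j)$ with a nominal $j$ defines a graph on each model: join $s$ to $s'$ if $\gamma$ holds at $s$ when $j$ names $s'$. We write an implication which has an interpolant if these graphs have a definable finite colouring, and has none if they contain arbitrarily large cliques. We then design $\gamma$ so that greedy colouring succeeds if a given machine halts, while large cliques exist if it does not.

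*d) Converse and counting.* A formula that moves to a state with two similar neighbours cannot remember which of them it came from. With negation this can be repaired, but positive formulas are strictly weaker: the simulation relation that preserves them is undecidable on regular trees. We then use a least fixpoint to force an arbitrary interpolant to behave like a positive formula.

*e) Related work.* Interpolant existence is decidable for the guarded and two-variable fragments [15], and undecidable for two-variable logic with two equivalence relations [16]. Undecidability is also known for two different problems: separating counting formulas by counting-free ones in certain two-variable logics [17], and the existence of *uniform* interpolants in hybrid logic [18]. Fixpoint-free separators for μ-formulas are studied in [19], and interpolation for guarded fixpoint logics in [20].

We borrow several ideas. Separation was related to definable colourings by Barceló, Figueira & Morvan [21]. Letting independent tokens stand for counter values was suggested by the explorability games of [22], and the restarting machine of Lemma 3 is a familiar device for lossy counter machines [23]. Section IV is inspired by the undecidability of simulation between one-counter machines [24]. The branch types of Section V summarise detours in the manner of Vardi [2] and Walukiewicz [25].

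## II. Preliminaries

*a) Syntax.* Formulas of $\mathcal L^{CGN}$ are given by

$$\varphi::=\bot\mid\top\mid p\mid\neg p\mid i\mid\neg i\mid x\mid\varphi\vee\varphi\mid\varphi\wedge\varphi\mid\langle a\rangle_k\varphi\mid[a]_k\varphi\mid\mu x.\varphi\mid\nu x.\varphi .$$

Here $p$ is a proposition, $i$ a nominal, $x$ a variable, $k\ge1$, and $a$ is an action or the converse $\breve b$ of an action $b$. We omit the index $k=1$. Dropping $C$, $G$ or $N$ means forbidding converses, indices $k>1$ or nominals, respectively.

We use negation freely, provided that bound variables occur positively. We also use least solutions of finite systems of positive equations, which are expressible by nested fixpoints.

*b) Semantics.* In a Kripke model a nominal holds at exactly one state, and $\breve a$ denotes the converse of $a$. The formula $\langle a\rangle_k\varphi$ says that at least $k$ $a$-successors satisfy $\varphi$, and $[a]_k$ is its dual. If $\gamma(y)$ has a free variable $y$, then $\gamma(Y)$ is its truth set when $y$ denotes $Y$. Consequence $\vDash$ is local.

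We use the standard evaluation game for a sentence $\theta$. Its positions are pairs $(\chi,s)$, where $\chi$ belongs to the finite closure $\mathsf{Clos}(\theta)$. At $(\langle a\rangle_k\chi,s)$, player $\exists$ chooses $k$ distinct $a$-successors of $s$, player $\forall$ picks one of them, say $s'$, and play continues at $(\chi,s')$. At $[a]_k\chi$ the roles are reversed. A player who cannot move loses. Formulas carry priorities, and the winner of an infinite match is determined by the largest priority seen infinitely often. A formula $\chi$ holds at $s$ iff $\exists$ has a winning strategy from $(\chi,s)$.

*c) Interpolants and definitions.* The vocabulary $\mathsf{Voc}(\varphi)$ is the set of propositions and nominals in $\varphi$. Our negative results also hold if actions are counted, as in [8], because the interpolants we construct use only shared actions. A sentence with empty vocabulary is called *constant*. Every constant sentence belongs to $\mathcal L^{CG}$.

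Let $\Sigma$ be a vocabulary and $p\notin\Sigma$. A sentence $\chi$ *implicitly defines* $p$ from $\Sigma$ if $\chi\wedge\chi'\vDash p\leftrightarrow p'$, where priming replaces the symbols outside $\Sigma$ by fresh ones. An *explicit definition* is a sentence $\theta$ over $\Sigma$ with $\chi\vDash p\leftrightarrow\theta$. The *projective Beth property* says that every implicitly defined proposition has an explicit definition.

Throughout, $M$ is a deterministic two-counter machine started with both counters zero. Its halting problem is $\Sigma^0_1$-complete [26].

## III. Nominals

**Theorem 2.** *From $M$ one can compute $\varphi,\psi\in\mathcal L^N$, with $\mathsf{Voc}(\varphi)=\{i\}$ and $\mathsf{Voc}(\psi)=\{j\}$ for distinct nominals $i,j$, such that:*

1. *if $M$ halts, they have an interpolant in $\mathcal L^\varnothing$;*
2. *otherwise they have no interpolant in $\mathcal L^{CGN}$, even over finite models.*

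### A. Token machines

A *token machine* has a finite set $P$ of places and a finite set $I$ of instructions. Each $t\in I$ has a source $\mathrm{src}(t)\in P$, a target $\mathrm{tgt}(t)\in P$, a set $\mathrm{zero}(t)\subseteq P\setminus\{\mathrm{src}(t)\}$, and a set $\mathrm{next}(t)\subseteq I$. There is a distinguished instruction $t_0$, whose source we call $o$.

A *configuration* is a pair $(t,\pi)$, where $\pi:K\to P$ places a finite set $K$ of tokens. There is a *step* from $(t,\pi)$ to $(t',\pi')$ if no token lies in $\mathrm{zero}(t)$, $t'\in\mathrm{next}(t)$, and $\pi'$ results from moving one token from $\mathrm{src}(t)$ to $\mathrm{tgt}(t)$. A configuration is *live* if an infinite sequence of steps starts from it.

**Lemma 3.** *From $M$ one can compute a token machine with the following properties. If $M$ halts, then for some $n\geq1$ the configuration with instruction $t_0$ and $n$ tokens, all on $o$, is live. If $M$ does not halt, then no configuration is live.*

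*Proof.* View $M$ as a finite graph whose edges increment, decrement or zero-test the counters $z_1,z_2$. A decrement is blocked at zero, and no edge leaves the halting state. Add a counter $z_0$, and subdivide every edge so that its operation is followed by an increment of $z_0$. At the halting state add three loops, each decrementing one counter. Also add a *restart* edge from the halting state to the initial state, which tests all three counters for zero.

The instructions are the edges, $\mathrm{next}(t)$ consists of the edges leaving the end of $t$, and $t_0$ is the restart edge. The places are $z_0,z_1,z_2,o$. An increment moves a token from $o$ to the counter, and a decrement moves one back. A test moves a token from $o$ to $o$, and has the tested counters as its zero set.

If $M$ halts, then with enough tokens we can restart, simulate $M$, empty the counters, and repeat this forever. Conversely, an infinite run restarts infinitely often. Otherwise it would eventually either only decrement, or keep incrementing $z_0$ without decrementing it, and both are impossible with finitely many tokens. Between two consecutive restarts lies a halting computation of $M$. ∎

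### B. The implication

Fix this token machine. We use the actions in $A=\{b,c\}\cup\{a_t\mid t\in I\}$ and two further actions $l,r$. Write $(a)\chi$ for $\langle a\rangle\top\wedge[a]\chi$. With a variable $x_{t,p}$ for every instruction $t$ and place $p$, put

$$\mathrm{go}_{t,p}:=\bigwedge_{t'\in\mathrm{next}(t)}(a_{t'})x_{t',p},\qquad \mathrm{stay}_{t,p}:=\mathrm{go}_{t,p}\wedge(b)x_{t,p}.$$

Consider the following system, which has a parameter $y$:

$$x_{t,p}=\begin{cases}\top&\text{if }p\in\mathrm{zero}(t),\\ \langle c\rangle\top\wedge\big(\mathrm{stay}_{t,p}\vee([c]y\wedge\mathrm{go}_{t,\mathrm{tgt}(t)})\big)&\text{if }p=\mathrm{src}(t),\\ [c]\bot\vee\mathrm{stay}_{t,p}&\text{otherwise.}\end{cases}$$

The system describes a single token, which may move only at states whose $c$-successors lie in $y$. Let $\gamma_{t,p}(y)$ be the components of its least solution, and let $\gamma:=\gamma_{t_0,o}$. These formulas are positive in $y$.

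Let $\mathrm{wf}:=\mu x.\bigwedge_{a\in A}[a]x$. Its truth set $W$ consists of the states from which there is no infinite $A$-path. We define

$$\varphi:=\langle l\rangle(i\wedge\mathrm{wf})\wedge\langle r\rangle i,\qquad \psi:=\neg\big([l](\gamma(j)\wedge\mathrm{wf})\wedge[r]j\big).$$

### C. Colourings

**Lemma 4.** *Suppose that the configuration with instruction $t_0$ and $n$ tokens on $o$ is live. Then in every model, and for all pairwise disjoint sets $Y_1,\dots,Y_n$, we have $W\cap\gamma(Y_1)\cap\dots\cap\gamma(Y_n)=\varnothing$.*

*Proof.* Call a state $s$ *busy* if there is a live configuration $(t,\pi)$ with tokens $1,\dots,n$ such that $s\in\gamma_{t,\pi(k)}(Y_k)$ for all $k$. It suffices to show that every busy state has a busy $A$-successor.

As $(t,\pi)$ is live, no token lies in $\mathrm{zero}(t)$ and some token lies on $\mathrm{src}(t)$. Hence $s$ has a $c$-successor. Tokens are interchangeable, so there is $t'\in\mathrm{next}(t)$ such that moving *any* token from source to target gives a live configuration with instruction $t'$.

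For each token $k$, interpret $y$ by $Y_k$ and the other variables by the corresponding solution. By the equations, one of the following holds:

- $s$ satisfies $\mathrm{stay}_{t,\pi(k)}$;
- $\pi(k)=\mathrm{src}(t)$ and $s$ satisfies $[c]y\wedge\mathrm{go}_{t,\mathrm{tgt}(t)}$.

If the first holds for all tokens, then $s$ has a $b$-successor, which is busy by way of $(t,\pi)$. Otherwise the second holds for some token $k$. It holds for no other token, because $s$ has a $c$-successor and the sets are disjoint. So every token $m\ne k$ satisfies the first condition, and hence $\mathrm{go}_{t,\pi(m)}$. Thus $s$ has an $a_{t'}$-successor, which is busy by way of the configuration obtained by moving $k$. ∎

*Proof of Theorem 2(1).* Take $n$ from Lemma 3. For $k=1,\dots,n$ define successively

$$f_k(y):=\mathrm{wf}\wedge\bigwedge_{m<k}\neg\kappa_m\wedge\neg\gamma(y),\qquad \kappa_k:=\mu y.f_k(f_k(y)).$$

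The variable $y$ is positive in $f_k(f_k(y))$, so $\kappa_k$ is a constant sentence of $\mathcal L^\varnothing$. Fix a model, and let $Y_k$ be the truth set of $\kappa_k$.

All variables on the right-hand sides of our system occur under modalities from $A$. Hence, for $s\in W$, membership of $s$ in $f_k(Y)$ depends only on the part of $Y$ reachable from $s$ by a nonempty $A$-path. The same is true of $f_k(f_k(Y))$, and both sets are contained in $W$. By well-founded induction, $f_k\circ f_k$ has only one fixpoint. Since $f_k(Y_k)$ is such a fixpoint, we get $f_k(Y_k)=Y_k$.

It follows that the $Y_k$ are pairwise disjoint and that

$$Y_k\cap\gamma(Y_k)=\varnothing.\tag{1}$$

It also follows that a state of $W$ outside all $Y_k$ would lie in every $\gamma(Y_k)$. So by Lemma 4 the $Y_k$ cover $W$.

We claim that $\theta:=\bigvee_k(\langle l\rangle\kappa_k\wedge\langle r\rangle\kappa_k)$ is an interpolant. If $\varphi$ holds, then the state named $i$ lies in some $Y_k$, so $\theta$ holds. Now suppose that $\neg\psi$ and the $k$-th disjunct of $\theta$ hold at the same state. Then the state $s'$ named $j$ lies in $Y_k$, and some $l$-successor lies in $Y_k\cap\gamma(\{s'\})$. As $\gamma$ is monotone, this contradicts (1). ∎

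### D. Cliques

To *extend* a model is to add new states, and $A$-edges that start at new states. This does not affect the formulas $\gamma_{t,p}$ at old states.

**Lemma 5.** *Suppose that no configuration is live. Let $(t,\pi)$ be a configuration with token set $K$, and let $s_k$, for $k\in K$, be states of a finite acyclic model. Then some finite acyclic extension has a state $s$ with $s\in\gamma_{t,\pi(k)}(\{s_k\})$ for all $k\in K$.*

*Proof.* We use induction on $|K|$ and, for fixed $K$, well-founded induction along steps. A token in $\mathrm{zero}(t)$ imposes no condition, so if there is one we delete it and apply the induction hypothesis. If no token lies on $\mathrm{src}(t)$, then a new state without successors will do.

In the remaining case choose a token $k$ on $\mathrm{src}(t)$, and let $\pi'$ result from moving it to $\mathrm{tgt}(t)$. By repeated use of the induction hypothesis, obtain a state $u$ for the configuration $(t,\pi)$ with $k$ deleted, and a state $u_{t'}$ for $(t',\pi')$ for each $t'\in\mathrm{next}(t)$. Add a state $s$ with a $c$-edge to $s_k$, a $b$-edge to $u$, and an $a_{t'}$-edge to each $u_{t'}$.

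Then $s$ satisfies $\langle c\rangle\top$. For token $k$ it satisfies $[c]y\wedge\mathrm{go}_{t,\mathrm{tgt}(t)}$, and for each token $m\ne k$ it satisfies $\mathrm{stay}_{t,\pi(m)}$. ∎

*Proof of Theorem 2(2).* An interpolant would be a constant sentence $\theta$. Let $n>2^{|\mathsf{Clos}(\theta)|}$. Applying Lemma 5 repeatedly, with instruction $t_0$ and all tokens on $o$, we get a finite acyclic model with states $s_1,\dots,s_n$ such that

$$s_m\in\gamma(\{s_k\})\quad\text{whenever }k<m.$$

For all $m,k\le n$, add a state $v_{mk}$ with an $l$-edge to $s_m$ and an $r$-edge to $s_k$. In the resulting model there are $k<m$ such that $s_k$ and $s_m$ satisfy the same members of $\mathsf{Clos}(\theta)$.

The states $v_{kk}$ and $v_{mk}$ agree on $\theta$. Indeed, each has one $l$-successor, one $r$-successor and no other incident edges. A winning strategy at either state can therefore be copied at the other up to and including the first modal move, and the two positions then reached have the same winner.

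Now let both $i$ and $j$ name $s_k$. Then $\varphi$ holds at $v_{kk}$ and $\psi$ fails at $v_{mk}$, so $\theta$ is not an interpolant. ∎

## IV. Counting simulations

A *tree* is a model whose underlying undirected multigraph is connected and acyclic, where an edge and its converse count as one edge. In a pointed tree, the *children* of a state are its neighbours farther from the point. A pointed tree is *regular* if its states fall into finitely many sorts, such that the sort of a state determines its propositions and the finite number of its children of each action and sort. These data form a finite presentation of the tree.

Let $\mathbb U,\mathbb U'$ be models over a finite set $B$ of propositions and a finite set $A_0$ of actions closed under converse. A *counting simulation* is a relation $Z$ between their states such that for all $(v,v')\in Z$:

- **(S1)** every $p\in B$ that holds at $v$ holds at $v'$;
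- **(S2)** for each $a\in A_0$, the relation $Z$ contains a bijection from the $a$-successors of $v$ to those of $v'$.

We write $\mathbb U,u\preceq\mathbb U',u'$ if some counting simulation contains $(u,u')$.

The bijection in (S2) need not respect the edge along which a pair was reached. For example, let $v,w$ have a common successor, and likewise $v',w'$. Label $v$ by $p$, $w$ by $q$, $v'$ by $p$ and $q$, and $w'$ by $p$. Then $v$ is simulated by $v'$, although $w$ is not simulated by $w'$: at the common successors we match $v$ with $w'$ and $w$ with $v'$. In passing from $(v,v')$ to $(w,v')$, one side has moved while the other has stood still. We use this to operate two counters independently.

**Proposition 6.** *From $M$ one can compute regular pointed trees such that $\mathbb U,u\preceq\mathbb U',u'$ iff $M$ does not halt.*

### A. Two heads on two combs

By inserting idle steps and storing residues in the state, we may assume that $M$ has the following form. Its set of states is $Q_1\uplus Q_2$, with initial state $q_0\in Q_1$ and some states marked as halting. In a state $q\in Q_k$ it adds $d(q)\in\{-1,0,1\}$ to counter $k$. It then enters the state $\delta(q,n)\in Q_{3-k}$, where $n$ is the new value and $\delta(q,n)$ depends only on $q$ and on whether $n=0$. Along the computation we always have $n\geq0$ and $n\equiv\rho(q)\pmod 3$, for a fixed function $\rho$.

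For $k=1,2$, the *comb* $T_k$ is an undirected tree with *spine nodes* $n\in\mathbb N$ and *teeth* $(n,q)$ for $q\in Q_{3-k}$. The edge between $n$ and $n+1$ has colour $(k,n\bmod3)$. The edge between $n$ and $(n,q)$ has colour $(k,q)$. Adjacent edges thus have different colours. Let $E_k$ be the set of colours of $T_k$.

The *goals* of $q\in Q_k$ are the teeth $(n,\delta(q,n))$ of $T_k$ with $n\equiv\rho(q)$. Every tooth of $T_{3-k}$ that carries $q$ *pushes* the following directed edges of $T_k$:

- from a tooth that is not a goal of $q$ to its spine node;
- from a spine node to an adjacent spine node $n$ with $n\equiv\rho(q)$;
- from a spine node to an adjacent goal of $q$.

Spine nodes push nothing. Note that no node pushes an edge in both directions.

Think of a pair in $T_1\times T_2$ as the positions of two heads. In a *move*, one head crosses an edge that is pushed by the position of the other. The initial pair is $(0,(0,q_0))$. A pair is *final* if one head is on a tooth carrying a halting state.

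**Lemma 7.** *A final pair is reachable iff $M$ halts.*

*Proof.* Say that a pair represents the configuration $(q,n_1,n_2)$, with $q\in Q_k$, if head $3-k$ is on $(n_{3-k},q)$ and cannot move, while head $k$ is on $n_k$ or one of its teeth. The initial pair represents the initial configuration.

From a pair that represents a configuration of the computation, head $k$ walks deterministically to the goal of $q$ at $n_k+d(q)$. This walk may be empty. Its intermediate nodes are on the spine, so the other head cannot move meanwhile. At the goal, head $k$ cannot move, and the pair represents the next configuration. Hence the states carried by the visited teeth are exactly those of the computation. ∎

### B. The two trees

Let $F$ be the group generated by $E=E_1\cup E_2$ subject to $e^2=1$ for all $e\in E$. We identify its elements with reduced words, that is, words without two equal adjacent letters.

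Both trees have the same frame. Its states are the elements $g\in F$ and the *links* $\{g,ge\}$. Each $e\in E$ is an action, which relates $g$ to $\{g,ge\}$. The set $A_0$ consists of these actions and their converses. The points $u$ and $u'$ are the empty word.

Identify each node of $T_k$ with the colour word of the path that leads to it from the initial position of head $k$. An edge of colour $e$ then joins $v$ to $ve$. A *pendant* of $T_k$ is a word $ve$ with $v\in T_k$ and $e\in E_{3-k}$. Let $U_k$ consist of $T_k$ and its pendants. A pair in $U_1\times U_2$ *clashes* if

- it is a final pair in $T_1\times T_2$, or
- it equals $(v_1e,v_2e)$, where $(v_1,v_2)\in T_1\times T_2$ has a move along an edge of colour $e$.

The *class* of a comb node records $n\bmod3$, whether $n=0$, and the state it carries, if any. The class of a pendant $ve$ records $e$ and the class of $v$. A clash of the second kind occurs between a pendant $ve$ and a comb node having an $e$-edge that $v$ pushes towards it. By the definition of pushing, clashing therefore depends only on the two classes.

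Let $B$ have one proposition for each class in $U_1$. In $\mathbb U$, it holds exactly at the elements of that class. In $\mathbb U'$, it holds everywhere except at the elements of $U_2$ that clash with that class. Thus **a pair violates (S1) iff it clashes**.

Both trees are effectively regular. As the sort of a word take its class and its last letter, where these exist. As the sort of a link take its colour and the sort of its parent.

*Proof of Proposition 6.* Let $Z$ be a counting simulation containing the initial pair $(u,u')$. Suppose that $(v_1,v_2)\in Z\cap(T_1\times T_2)$ has a move of colour $e$. By (S2), $Z$ relates the links $\{v_1,v_1e\}$ and $\{v_2,v_2e\}$, and so it contains a bijection between these two sets. Since $(v_1e,v_2e)$ clashes, this bijection consists of $(v_1e,v_2)$ and $(v_1,v_2e)$. One of these is the result of the move. Hence $Z$ contains all reachable pairs. None of them can be final, so $M$ does not halt.

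Conversely, suppose that $M$ does not halt. Let $Z_0$ consist of all pairs $(v_1w,v_2w)$ such that $(v_1,v_2)$ is reachable and $w$ is a reduced word, possibly empty, that does not begin with the colour of a move from $(v_1,v_2)$.

No such pair clashes. For empty $w$ this follows from Lemma 7. Suppose that $w$ begins with $e\in E_1$; the other case is symmetric. Then $v_2w$ is reduced and does not belong to $T_2$. A clash would require $v_2w$ to be a pendant, so that $w=e$. It would then require a move of colour $e$ from $(v_1,v_2)$, which we excluded.

Let $Z$ consist of $Z_0$ and all pairs of links $(\{g,ge\},\{g',g'e\})$ with $(g,g')\in Z_0$ and $e\in E$. It remains to check (S2) for such a pair of links. If $(ge,g'e)\in Z_0$, we match $g$ with $g'$ and $ge$ with $g'e$.

Otherwise, by the definition of $Z_0$, the pair $(g,g')$ is reachable and has a move of colour $e$, say with $e\in E_1$. Then $(ge,g')$ is reachable. It has no move of colour $e$, because $g'$ does not push an edge in both directions. So $Z_0$ contains both $(ge,g')$ and $(gee,g'e)=(g,g'e)$, and these form the required bijection. ∎

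## V. Converse and graded modalities

**Theorem 8.** *From regular pointed trees $\mathbb U,u$ and $\mathbb U',u'$ one can compute $\varphi,\psi\in\mathcal L^{CG}$ with disjoint vocabularies, which have an interpolant iff $\mathbb U,u\not\preceq\mathbb U',u'$.*

Any interpolant is constant, so it makes no difference whether we seek it in $\mathcal L^{CG}$ or in $\mathcal L^{CGN}$.

### A. The implication

Write $\Box^*\chi$ for $\nu z.(\chi\wedge\bigwedge_{a\in A_0}[a]z)$. The next lemma is routine and is proved in the Appendix. Its formulas use only actions from $A_0$.

**Lemma 9.** *Let $\mathbb U,u$ and $\mathbb U',u'$ be regular pointed trees.*

1. *One can compute $\alpha\in\mathcal L^{CG}$, over $B$ and auxiliary propositions, that holds at $u$ in some expansion of $\mathbb U$, and all of whose pointed models agree with $\mathbb U,u$ on fixpoint-free formulas over $B$.*
2. *If $\mathbb U,u\not\preceq\mathbb U',u'$, then some fixpoint-free $\beta\in\mathcal L^{CG}$ over $B$, positive in every proposition, holds at $u$ and fails at $u'$.*

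Take $\alpha$ for $\mathbb U,u$. Take $\alpha'$ for $\mathbb U',u'$, written with fresh auxiliary propositions and with a fresh copy $p'$ of each $p\in B$. Using new actions $h$ and $d_p$, for $p\in B$, define

$$\varphi:=\mu x.[h]\Big(\alpha\wedge\Box^*\bigwedge_{p\in B}(p\to\langle d_p\rangle x)\Big),$$

$$\psi:=\mu x.[h]\neg\Big(\alpha'\wedge\Box^*\bigwedge_{p\in B}(\langle d_p\rangle x\to p')\Big).$$

In both formulas $x$ occurs positively.

*Proof of Theorem 8, right to left.* Take $\beta$ from Lemma 9, and let $\beta(x)$ result from replacing each $p$ by $\langle d_p\rangle x$. Fix a model, a value for $x$ and a state.

If $\alpha\wedge\Box^*\bigwedge_p(p\to\langle d_p\rangle x)$ holds, then so does $\beta$, and by positivity so does $\beta(x)$. If $\beta(x)$ and $\Box^*\bigwedge_p(\langle d_p\rangle x\to p')$ hold, then so does the primed copy of $\beta$, and hence $\alpha'$ fails. Thus the operator $[h]\beta(x)$ lies between the operators defining $\varphi$ and $\psi$. Their least fixpoints are ordered in the same way, so $\mu x.[h]\beta(x)$ is an interpolant. ∎

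### B. Branch types

Fix a constant sentence $\theta$. Let $w$ be an $a$-successor of $v$ in a tree. The *$a$-branch from $v$ to $w$* consists of this edge and everything on the side of $w$. We call $v$ its *exit*.

A match starting at $(\chi,w)$ *leaves* the branch when it first reaches a position $(\chi',v)$. Its *outcome* is then $(\chi',m)$, where $m$ is the largest priority seen before leaving. The *type* of the branch is the set of pairs $(\chi,O)$ such that $\exists$ has a strategy from $(\chi,w)$ under which every match either leaves with an outcome in $O$, or never leaves and is won by her.

The type depends only on the branch, and there are finitely many types.

**Lemma 10.** *Let $Z$ be a relation between two trees. Suppose that for all $(v,v')\in Z$ and all actions $a$, including converses, there is a bijection $f$ from the $a$-successors of $v$ to those of $v'$ such that for each $w$:*

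- *$(w,f(w))\in Z$, or*
- *the branches from $v$ to $w$ and from $v'$ to $f(w)$ have the same type.*

*Then states related by $Z$ agree on $\theta$.*

*Proof.* By symmetry it suffices to transfer a winning strategy $\sigma$ for $\exists$ from the first tree to the second. While playing in the second tree, she maintains a shadow match in the first that follows $\sigma$. The matches are *synchronised* when their positions are $(\chi,v)$ and $(\chi,v')$ with $(v,v')\in Z$.

From synchronised positions she copies non-modal moves, and transports the choices in a modal move along $f$. A modal move leads to positions $(\chi,w)$ and $(\chi,f(w))$. If $(w,f(w))\in Z$, the matches are synchronised again.

Otherwise the two branches have the same type. Let $O$ be the set of outcomes of those continuations of the shadow match that follow $\sigma$ and leave the branch. She wins all other continuations that follow $\sigma$, so $(\chi,O)$ belongs to the common type. She now uses a strategy that witnesses this in the second branch. If the actual match never leaves, she wins it. If it leaves, she extends the shadow match by a continuation that follows $\sigma$ and has the same outcome. The matches are then synchronised at $v$ and $v'$.

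If the actual match ends at a synchronised position, it has the same winner as its shadow. If the matches are synchronised infinitely often, they split into corresponding finite segments with equal largest priorities, and again have the same winner. So she wins in all cases. ∎

### C. Two indistinguishable models

*Proof of Theorem 8, left to right.* Let $Z_0$ be a counting simulation containing $(u,u')$, and let $\theta$ be any constant sentence. We build a model of $\varphi$ and a model of $\neg\psi$ that agree on $\theta$.

Put $\xi:=\alpha\wedge\Box^*\bigwedge_p(p\to\langle d_p\rangle\varphi)$, so that $\varphi$ is equivalent to $[h]\xi$. Call an $h$-branch from $v$ to $w$ *good* if $\xi$ holds at $w$ under some valuation. As $\xi$ does not use $\breve h$, its truth at $w$ is independent of the exit and of everything beyond it.

A *hub* is a state that serves as the exit of the following branches, called its *padding*:

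- for every type of a good $h$-branch, $\aleph_0$ copies of a good $h$-branch of that type, with a witnessing valuation;
- for every $p\in B$ and every type of a $\breve d_p$-branch, $\aleph_0$ copies of a $\breve d_p$-branch of that type.

We construct a tree $\mathbb S$ from $\mathbb U$. Start with one hub $s$, and declare it *active*. Treat every active hub $z$, including those created along the way, as follows.

1. Take a fresh copy of $\mathbb U$, expanded so as to satisfy $\alpha$, and add an $h$-edge from $z$ to its point.
2. For every other state $v$ of the copy, add a fresh inactive hub with an $h$-edge to $v$.
3. For every state $v$ of the copy and every $p\in B$, add a $d_p$-edge from $v$ to a fresh hub. This hub is active iff $p$ is false at $v$.

Construct $\mathbb S'$, with initial hub $s'$, in the same way from $\mathbb U'$, using $\alpha'$ and the propositions $p'$. Below, "hub" and "copy" refer only to those created by this process, and not to parts of the padding.

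*Claim 1: In $\mathbb S$ every $h$-branch at an active hub is good, and $\varphi$ holds at $s$.*

An inactive hub from step 3 has only padding as its $h$-branches, so it satisfies $[h]\xi$, that is, $\varphi$. Hence $p\to\langle d_p\rangle\varphi$ holds throughout each copy, and the point of each copy satisfies $\xi$. The claim follows. ⊣

*Claim 2: In $\mathbb S'$ the formula $\psi$ fails at $s'$.*

Let $x$ denote the set $Y$ of all states other than active hubs. Then $\langle d_p\rangle x\to p'$ holds throughout each copy, and $\alpha'$ holds at its point. So the body of $\psi$ fails at every active hub. This makes $Y$ a prefixpoint, which therefore contains the truth set of $\psi$. ⊣

*Claim 3: The states $s$ and $s'$ agree on $\theta$.*

For every copy in $\mathbb S$ and every copy in $\mathbb S'$, put into $Z$ all pairs $(v,v')$ of their states that correspond to a pair in $Z_0$. With each such pair, also put in the pair of their $h$-predecessors and, for each $p$, the pair of their $d_p$-successors. Then $(s,s')\in Z$. We verify the hypothesis of Lemma 10.

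At a pair of states of copies, (S2) gives the bijections for $A_0$. Both states have a unique successor under $\breve h$ and under each $d_p$, and these successors are related by $Z$. They have no other edges.

Now consider a pair $(z,z')$ of hubs. They have successors only under $h$ and the $\breve d_p$. Every type of $\breve d_p$-branch occurs exactly $\aleph_0$ times at each hub, so these branches can be matched by type. For $h$ there are three cases.

- The hubs are the $h$-predecessors of a pair $(v,v')\in Z$. We match $v$ with $v'$, and match the padding by type.
- The hubs are the $d_p$-successors of a pair $(v,v')\in Z$, and $z'$ is active. Then $p$ is false at $v'$ in $\mathbb U'$. By (S1) it is false at $v$, so $z$ is active too. Both hubs lead to the points of their copies, and $(u,u')\in Z_0$, so the first case applies.
- The hubs are the $d_p$-successors of a pair in $Z$, and $z'$ is inactive. Then all $h$-branches at $z'$ are padding. At $z$ there is at most one further $h$-branch, which is good by Claim 1. So the same types occur at both hubs, each $\aleph_0$ times, and we match by type. ⊣

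By the three claims, $\theta$ is not an interpolant. ∎

## VI. Interpolation

*Proof of Theorem 1.* (1) Craig interpolation is proved in [7] for $\mathcal L^\varnothing$ and in [8] for $\mathcal L^C$. For $\mathcal L^G$ we use a theorem of Walukiewicz [9], see also [10]: on labelled directed trees of arbitrary branching, $\mathcal L^G$ and monadic second-order logic define the same properties of the root.

Given $\varphi\vDash\psi$, let $\bar p$ list $\mathsf{Voc}(\varphi)\setminus\mathsf{Voc}(\psi)$. Choose $\theta\in\mathcal L^G$ in the common vocabulary that is equivalent to $\exists\bar p\,\varphi$ on such trees. Then $\theta$ is an interpolant over directed trees, and by unravelling over all models.

In all three logics the projective Beth property follows by interpolating $\chi\wedge p\vDash\chi'\to p'$.

(2) Each remaining logic $\mathcal L^X$ contains $\mathcal L^N$ or $\mathcal L^{CG}$. By Theorem 2, or by Proposition 6 and Theorem 8, we can compute $\varphi_M,\psi_M$ in that sublogic, with disjoint vocabularies, such that

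$$\varphi_M,\psi_M\text{ have an interpolant in }\mathcal L^X\iff M\text{ halts}.\tag{2}$$

Consequence is decidable in both sublogics [4], [5], and if $\varphi_M\nvDash\psi_M$ then $M$ does not halt. An algorithm that decides interpolant existence for *valid* implications would therefore decide the halting problem. In particular the answer cannot always be positive, so Craig interpolation fails.

Finally, suppose that $\varphi_M\vDash\psi_M$, let $p$ be fresh, and put

$$\chi:=(p\wedge\varphi_M)\vee(\neg p\wedge\neg\psi_M).$$

As the vocabularies are disjoint, $\varphi_M\wedge\neg\psi_M$ remains unsatisfiable when either conjunct is primed. So $\chi$ implicitly defines $p$ from the empty vocabulary. Its explicit definitions are exactly the interpolants of $\varphi_M$ and $\psi_M$. This proves the statements about definability. ∎

**Corollary 11.** *In each of the five logics of Theorem 1(2), no computable function of $\varphi$ and $\psi$ bounds the length of a shortest interpolant whenever one exists. In the four decidable ones, interpolant existence is $\Sigma^0_1$-complete.*

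*Proof.* In the four decidable logics one can test whether a given formula is an interpolant. Existence is therefore in $\Sigma^0_1$, and it is hard by (2). A computable length bound would leave only finitely many candidates up to renaming, and so would decide halting. For $\mathcal L^{CGN}$, apply this argument to the pairs of Theorem 8, whose candidates can be tested in $\mathcal L^{CG}$. ∎

## VII. Conclusions and Questions

We have shown that in an enriched μ-calculus either every valid implication has an interpolant, or no algorithm recognises those that do. We end with three questions that our proofs leave open.

1. Theorem 2 also holds over finite models, whereas Sections IV and V use infinite trees. Is interpolant existence for $\mathcal L^{CG}$ undecidable in the finite?
2. The formula $\varphi$ of Section V alternates a least and a greatest fixpoint. Does the dichotomy hold for the alternation-free fragments?
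3. Is there a decidable syntactic condition on the combined use of converse and counting under which the cyclic-proof method of [8] still produces interpolants?

## References

[1] D. Kozen, "Results on the propositional μ-calculus," *Theor. Comput. Sci.* 27, 1983.

[2] M. Y. Vardi, "Reasoning about the past with two-way automata," ICALP 1998.

[3] O. Kupferman, U. Sattler, M. Y. Vardi, "The complexity of the graded μ-calculus," CADE 2002.

[4] U. Sattler, M. Y. Vardi, "The hybrid μ-calculus," IJCAR 2001.

[5] P. A. Bonatti, C. Lutz, A. Murano, M. Y. Vardi, "The complexity of enriched μ-calculi," *Log. Methods Comput. Sci.* 4, 2008.

[6] P. A. Bonatti, A. Peron, "On the undecidability of logics with converse, nominals, recursion and counting," *Artif. Intell.* 158, 2004.

[7] G. D'Agostino, M. Hollenberg, "Logical questions concerning the μ-calculus: interpolation, Lyndon and Łoś–Tarski," *J. Symb. Log.* 65, 2000.

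[8] J. Kloibhofer, Y. Venema, "Interpolation for the two-way modal μ-calculus," arXiv:2505.12899, 2025.

[9] I. Walukiewicz, "Monadic second-order logic on tree-like structures," *Theor. Comput. Sci.* 275, 2002.

[10] D. Janin, G. Lenzi, "Relating levels of the mu-calculus hierarchy and levels of the monadic hierarchy," LICS 2001.

[11] B. ten Cate, "Interpolation for extended modal languages," *J. Symb. Log.* 70, 2005.

[12] B. ten Cate, E. Franconi, İ. Seylan, "Beth definability in expressive description logics," *J. Artif. Intell. Res.* 48, 2013.

[13] A. Artale, J. C. Jung, A. Mazzullo, A. Ozaki, F. Wolter, "Living without Beth and Craig: definitions and interpolants in description and modal logics with nominals and role inclusions," *ACM Trans. Comput. Log.* 24, 2023.

[14] A. Kurucz, F. Wolter, M. Zakharyaschev, "From interpolating formulas to separating languages and back again," arXiv:2508.12805, 2025.

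[15] J. C. Jung, F. Wolter, "Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments," LICS 2021.

[16] F. Wolter, M. Zakharyaschev, "Interpolant existence is undecidable for two-variable first-order logic with two equivalence relations," DL 2024.

[17] L. Kuijer, T. Tan, F. Wolter, M. Zakharyaschev, "Separation and definability in fragments of two-variable first-order logic with counting," arXiv:2504.20491, 2025.

[18] J. C. Jung, J. Kołodziejski, F. Wolter, "Computation and size of interpolants for hybrid modal logics," arXiv:2602.15821, 2026.

[19] J. C. Jung, J. Kołodziejski, "The complexity of defining and separating fixpoint formulae in modal logic," arXiv:2509.24583, 2025.

[20] M. Benedikt, P. Bourhis, M. Vanden Boom, "Definability and interpolation within decidable fixpoint logics," *Log. Methods Comput. Sci.* 15, 2019.

[21] P. Barceló, D. Figueira, R. Morvan, "Separating automatic relations," MFCS 2023.

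[22] E. Hazard, O. Idir, D. Kuperberg, "Explorable parity automata," arXiv:2410.23187, 2024.

[23] R. Mayr, "Undecidable problems in unreliable computations," *Theor. Comput. Sci.* 297, 2003.

[24] P. Jančar, F. Moller, Z. Sawa, "Simulation problems for one-counter machines," SOFSEM 1999.

[25] I. Walukiewicz, "Pushdown processes: games and model-checking," *Inf. Comput.* 164, 2001.

[26] M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.

## Appendix: Describing regular trees

*Proof of Lemma 9.* (1) Give each state of $\mathbb U$ a *tag*, consisting of its sort, its depth modulo 3, and the action leading to its parent, if it has one. Use the finitely many tags as auxiliary propositions. For a tag $\tau$, let $D_\tau$ say that the propositions in $B$ are as $\tau$ prescribes, and that for each $a\in A_0$ the $a$-successors are exactly the following:

- for each tag, as many states with that tag as a $\tau$-state has $a$-children with it;
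- if $a$ leads from a $\tau$-state to its parent, one further state, whose tag has depth one less modulo 3.

This is expressible with graded modalities. Let $\alpha$ assert the tag of $u$ and, under $\Box^*$, that exactly one tag holds and that each tag $\tau$ implies $D_\tau$. The tagged tree satisfies $\alpha$ at $u$.

Given a pointed model of $\alpha$, define a tag-preserving map $f$ from $\mathbb U$ into it by recursion on depth. Send $u$ to the point. Send the $a$-children of $v$ bijectively to those $a$-successors of $f(v)$ whose tag has the next depth.

If $v$ is an $a$-child of $v_0$, then $f(v_0)$ is an $\breve a$-successor of $f(v)$ of the previous depth, and so it is the unique such state. Hence, for all $v$ and $a$, the map $f$ is a bijection from the $a$-successors of $v$ to those of $f(v)$. By induction on formulas, $v$ and $f(v)$ agree on all fixpoint-free formulas over $B$ and $A_0$.

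(2) Let $S_a(v)$ be the set of $a$-successors of a state $v$ of $\mathbb U$. Let $\beta^0_v$ be the conjunction of the propositions true at $v$, and put

$$\beta^{n+1}_v:=\beta^0_v\wedge\bigwedge_{a\in A_0}\Big([a]_{|S_a(v)|+1}\bot\wedge\bigwedge_{\varnothing\ne J\subseteq S_a(v)}\langle a\rangle_{|J|}\bigvee_{w\in J}\beta^n_w\Big).$$

These formulas are positive and true at $v$. By Hall's marriage theorem, $\beta^{n+1}_v$ holds at $v'$ iff $(v,v')$ satisfies (S1) and, for each $a$, some bijection $f$ from $S_a(v)$ to the $a$-successors of $v'$ makes $\beta^n_w$ true at $f(w)$ for all $w$. By induction, $\beta^{n+1}_v$ implies $\beta^n_v$.

Let $Z$ relate $v$ to $v'$ if $v'$ satisfies $\beta^n_v$ for all $n$. For such a pair and each $a$ there are only finitely many bijections, so one of them works for all $n$. Thus $Z$ is a counting simulation. If $\mathbb U,u\not\preceq\mathbb U',u'$, then $(u,u')\notin Z$, so some $\beta^n_u$ fails at $u'$. ∎
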